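\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{thmMain}{Theorem \ref{thm.main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\pair}[2]{\left\{\begin{matrix}#1\\#2\end{matrix}\right\}}
\newcommand{\rev}[1]{\overline{#1}}
\newcommand{\RClass}{\mathcal{R}}
\numberwithin{equation}{section}

\begin{document}

\title[Self-Inverses by an Extremal Argument]
{Self-Inverses in Rauzy Classes by an Extremal Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Fickenscher proved that each Rauzy Class has a self-inverse element, first
by means of the Kontsevich--Zorich--Boissy classification and later by a case
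analysis of short Rauzy paths called switches. In this paper we give a proof
with no cases. We attach to a permutation two words, its tails. Making the
tails as long as possible by Rauzy moves gives a standard permutation. Making
the tails of its interior as short as possible by switches turns them into
mirror images, and the theorem follows by induction. Only the definition of
the Rauzy moves is assumed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An interval exchange transformation cuts an interval into $d$ pieces and
rearranges them by a permutation $\pi$. Rauzy \cite{R} showed that the first
return map to a suitable subinterval is typically another exchange of $d$
pieces, whose permutation comes from $\pi$ by one of two moves. The orbits of
irreducible permutations under these moves are the \term{Rauzy Classes}.
Sections \ref{sec.pairs} and \ref{sec.RC} contain all the background that we
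need.

Inversion turns each of the two moves into the other (see Veech \cite{V}), so
it permutes the Rauzy Classes. A theorem of Fickenscher
\cite[Theorem 2.1]{F1} says that it has a fixed point in each of them.

\begin{thmMain}
In each Rauzy Class there is a permutation equal to its own inverse.
\end{thmMain}

The original proof goes through translation surfaces. Kontsevich and Zorich
\cite{KZ} and Boissy \cite{B} list the classes in terms of singularities,
hyperellipticity and spin parity, and \cite{F1} builds a self-inverse
permutation for every entry of the list. The classification now has
combinatorial proofs \cite{F2,DS,D}, all of them long.

The closest earlier work, and the simplest earlier proof known to us, is
Fickenscher's second proof \cite[Theorem 3.1]{F2}, which does not use the
classification. It applies \term{switch moves} to a standard permutation,
selecting them by a division into cases, until the permutation is
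\term{piece-wise order reversing}. Our proof is a simplification of that one
and keeps its outline. Claim \ref{claim.std} is due to Rauzy, while the path
in Lemma \ref{lem.switch} and the normal form \eqref{eq.blocks} are due to
Fickenscher.

Our contribution is the proof of the central step, Lemma \ref{lem.block},
where two observations remove the cases. First, a switch followed by an
exchange of the names of two letters never alters the last letters of the
words on which it acts. Progress can then be read from the positions of two
fixed letters. Second, a single rule for choosing the switch always makes
progress, and when the rule applies to neither row, a reversed block has
already split off. So one extremal choice shows both that there is a block and
that it is reversed. The same quantity, taken at its other extreme, proves
Rauzy's claim.

\subsection{Permutations and Their Tails}\label{sec.pairs}

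A \term{pair}
$$ (u,v)=\pair{u}{v} $$
consists of two words, the top and bottom \term{rows}, that use the same
letters, each exactly once. A pair on $d$ letters represents the permutation
$\pi$ of $\{1,\dots,d\}$ that sends the position of each letter in $u$ to its
position in $v$. Renaming the letters does not change $\pi$, and $(v,u)$
represents $\pi^{-1}$. We write $|w|$ for the length of a word $w$ and
$\rev{w}$ for $w$ read backwards.

A pair is \term{irreducible} if no nonempty proper prefix of $u$ has the same
set of letters as a prefix of $v$. One may equally say ``suffix'' in both
places. A pair is \term{standard} if it has the form $(AuZ,ZvA)$ for letters
$A$ and $Z$. We then call $(u,v)$ its \term{interior}. The interior may be
reducible or empty.

\begin{defn}\label{def.tails}
Let $(u,v)$ be a nonempty pair, where $u$ ends in $\gamma$ and $v$ ends in
$\delta$. Its \term{tails} are the suffix $s$ of $u$ that begins with $\delta$
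and the suffix $t$ of $v$ that begins with $\gamma$:
$$ u=\cdots\underbrace{\delta\cdots\gamma}_{s},\qquad
   v=\cdots\underbrace{\gamma\cdots\delta}_{t}. $$
When $\gamma=\delta$, each tail consists of this one letter.
\end{defn}

The symbols $\gamma,\delta,s,t$ keep these meanings throughout.

\subsection{Rauzy Classes}\label{sec.RC}

There is nothing to prove for $d=1$, so we take $d\geq2$. The rows of an
irreducible pair then end in different letters.

\begin{defn}
The \term{Rauzy move of type $0$} on an irreducible pair removes $\delta$ from
the end of the bottom row and reinserts it in that row just after $\gamma$.
The move of \term{type $1$} removes $\gamma$ from the end of the top row and
reinserts it in that row just after $\delta$.
\end{defn}

Repeating a move of one type gives the following rule.
\begin{itemize}
\item[(R)] If one row ends in the letter $\eta$, then the part of the other
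row that follows $\eta$ may be cyclically rotated by any amount.
\end{itemize}
In particular, a move can be undone by further moves of the same type. A
rotation as in (R) also preserves irreducibility. Indeed, two proper prefixes
with the same set of letters cannot contain $\eta$, so neither the rotation
nor its inverse touches them. Finally, the moves commute with renaming.
Being joined by a sequence of moves is therefore an equivalence relation on
irreducible permutations, and its classes are the \term{Rauzy Classes}.

\begin{claim}[Rauzy \cite{R}]\label{claim.std}
Each Rauzy Class has a standard element.
\end{claim}

\begin{proof}
Choose $(u,v)$ in the class with $|s|+|t|$ as large as possible. By (R), any
letter $\eta\neq\gamma$ of $t$ can be brought to the end of the bottom row
without changing $u$ or $|t|$. The new top tail begins with $\eta$, so $\eta$
lies in $s$ by maximality. Since $\gamma$ lies in $s$ too, every letter of $t$
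lies in $s$. By symmetry, every letter of $s$ lies in $t$. Irreducibility now
forces $s=u$ and $t=v$, which says that the pair is standard.
\end{proof}

\section{Self-Inverses in Rauzy Classes}

\begin{thm}[Main Result]\label{thm.main}
In each Rauzy Class there is a permutation equal to its own inverse.
\end{thm}

We will find in each class a permutation of the form
\begin{equation}\label{eq.blocks}
\pair{A&w_1&w_2&\cdots&w_k&Z}
     {Z&\rev{w_1}&\rev{w_2}&\cdots&\rev{w_k}&A},\qquad k\geq0.
\end{equation}
It exchanges $1$ with $d$ and reverses each of $k$ intervals that partition
$\{2,\dots,d-1\}$, so it is self-inverse. Section \ref{sec.switch} describes
the one operation that we use, and Section \ref{sec.blocks} produces the
\term{blocks} $(w_i,\rev{w_i})$. We first record a consequence, also drawn in
\cite{F1}.

\begin{corollary}
An irreducible permutation and its inverse lie in the same Rauzy Class.
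\end{corollary}

\begin{proof}
Exchanging the rows exchanges the two types of move, so the inverses of the
elements of a class $\RClass$ form a class. This class meets $\RClass$ by
Theorem \ref{thm.main}, and hence equals $\RClass$.
\end{proof}

\subsection{Switches}\label{sec.switch}

\begin{defn}
Let $(u,v)$ be any pair in which the letter $\alpha$ comes before the letter
$\beta$ in both rows. The \term{switch} at $\alpha,\beta$ is the operation
\begin{equation}\label{eq.switch}
\pair{u}{v}=
\pair{u_1&\alpha&u_2&\beta&u_3}{v_1&\alpha&v_2&\beta&v_3}
\longmapsto
\pair{u_2&\alpha&u_1&\beta&u_3}{v_2&\alpha&v_1&\beta&v_3}.
\end{equation}
The words $u_i$ and $v_i$ may be empty and need not have equal lengths.
\end{defn}

We read off one property from \eqref{eq.switch}.
\begin{itemize}
\item[(S)] The switch moves $u_1$ and $v_1$ strictly to the right and leaves
$\beta u_3$ and $\beta v_3$ in place. In particular, each row keeps its last
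letter.
\end{itemize}

\begin{lem}\label{lem.switch}
A switch of the interior of a standard permutation does not change its Rauzy
Class.
\end{lem}

\begin{proof}
Apply (R) four times, rotating the bottom and top rows alternately. Each arrow
is marked with the letter $\eta$ that is used.
\begin{align*}
\pair{A\;u_1\alpha\;u_2\beta\;u_3Z}{Z\;v_1\alpha\;v_2\beta\;v_3A}
&\xrightarrow{\,Z\,}
\pair{A\;u_1\alpha\;u_2\beta\;u_3Z}{Z\;v_2\beta\;v_3A\;v_1\alpha}
\xrightarrow{\,\alpha\,}
\pair{A\;u_1\alpha\;u_3Z\;u_2\beta}{Z\;v_2\beta\;v_3A\;v_1\alpha}\\
&\xrightarrow{\,\beta\,}
\pair{A\;u_1\alpha\;u_3Z\;u_2\beta}{Z\;v_2\beta\;v_1\alpha\;v_3A}
\xrightarrow{\,A\,}
\pair{A\;u_2\beta\;u_1\alpha\;u_3Z}{Z\;v_2\beta\;v_1\alpha\;v_3A}.
\end{align*}
Now exchange the names of $\alpha$ and $\beta$.
\end{proof}

\subsection{Blocks from Shortest Tails}\label{sec.blocks}

\begin{lem}\label{lem.block}
Any nonempty pair can be brought by switches to the form $(u'w,v'\rev{w})$
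with $w$ nonempty.
\end{lem}

\begin{proof}
Among the pairs reachable from the given one by zero or more switches, choose
$(u,v)$ with $|s|+|t|$ as small as possible. We show that $t=\rev{s}$, so that
$w=s$ will do.

List the letters of $s$ in the order in which they occur in $v$. Suppose that
two consecutive entries $\alpha,\beta$ of the list occur in this same order in
$u$, and decompose the rows as in \eqref{eq.switch}. The letter $\alpha$ is
last in neither row, so it is neither $\gamma$ nor $\delta$. Hence $\delta$,
the first letter of $s$, lies in $u_1$. The word $v_2$ contains no letter of
$s$, so $\gamma$ lies outside $\alpha v_2$. By (S), the switch at
$\alpha,\beta$ keeps the last letters, moves $\delta$ to the right in the top
row, and does not move $\gamma$ to the left in the bottom row. It therefore
decreases $|s|+|t|$, contrary to our choice.

It follows that the list is $\rev{s}$. It begins with $\gamma$, so it is a
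subsequence of $t$. The same argument with the rows exchanged gives
$|t|\leq|s|$. Thus $t=\rev{s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Any switch of $(u',v')$ is also a switch of $(u'w,v'\rev{w})$, with $w$ and
$\rev{w}$ absorbed into $u_3$ and $v_3$. So Lemma \ref{lem.block} and
induction on the number of letters show that switches bring every pair to the
form $(w_1\cdots w_k,\ \rev{w_1}\cdots\rev{w_k})$, where $k=0$ for the empty
pair. Apply this to the interior of a standard element of the given class,
which exists by Claim \ref{claim.std}. The result has the form
\eqref{eq.blocks}, and it lies in the same class by Lemma \ref{lem.switch}.
\end{proof}

\begin{rem}
The Rauzy moves commute with renaming, and renaming preserves the form
\eqref{eq.blocks}. Every class of labeled pairs therefore contains a pair of
this form as well, which recovers \cite[Theorem 3.1]{F2}.
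\end{rem}

\begin{exam}
We take the permutation whose spin parity is computed as an example in
\cite{F1}. Two rotations make it standard:
$$ \pair{1\,2\,3\,4\,5\,6}{4\,3\,6\,1\,5\,2}
   \longrightarrow
   \pair{1\,2\,3\,4\,5\,6}{4\,3\,6\,5\,2\,1}
   \longrightarrow
   \pair{1\,5\,6\,2\,3\,4}{4\,3\,6\,5\,2\,1}. $$
The interior $(5623,3652)$ has tails $s=23$ and $t=3652$. The letters of $t$,
listed in the order of the top row, are $5,6,2,3$. The consecutive entries
$6,2$ occur in this same order in the bottom row, and the switch at $6,2$
gives $(6523,5632)$. We have reached
$$ \pair{1&6\,5&2\,3&4}{4&5\,6&3\,2&1},
   \qquad\text{or after renaming}\qquad
   \pair{1&2\,3&4\,5&6}{6&3\,2&5\,4&1}. $$
This is the self-inverse that \cite{F1} assigns to the class from its
singularity and spin data.
\end{exam}

\end{document}
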